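\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Treewidth Lower Bound for Hedonic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanaka and Lampis [ESA 2022] proved that, under the ETH, no algorithm decides in time $p^{o(p)}N^{O(1)}$ whether an Additively Separable Hedonic Game with $N$ agents and pathwidth $p$ has a Nash stable partition, even if degrees and weights are bounded. We give a short, self-contained proof in which each clause becomes a single directed cycle with one negative arc. Our games have maximum degree $4$ and weights in $\{-1,1,2\}$.

The same games also settle the connected version of the problem. A local change gives the two large-degree lower bounds of Hanaka and Lampis, which previously needed a separate reduction. Since we reduce from SAT with clauses of arbitrary length, the bounds keep their meaning after the recently announced refutations of the ETH.
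\end{abstract}

\section{Introduction}

Hedonic games describe how selfish agents divide into coalitions when each agent cares only about who is in her own coalition. In an \emph{Additively Separable Hedonic Game} (ASHG) the agents are the vertices of a weighted digraph, and an agent's utility is the total weight of her arcs into her coalition. The \textsc{Nash Stability} problem asks for a partition in which nobody gains by moving alone. In \textsc{Connected Nash Stability} the coalitions must also be connected.

\textsc{Nash Stability} is NP-complete \cite{SD}, but Peters \cite{Peters} showed that it is FPT parameterized by the treewidth $t$ and the maximum degree $\Delta$. Hanaka and Lampis \cite{HL} gave an algorithm with parameter dependence $(\Delta t)^{O(\Delta t)}$. Their main result is that, under the ETH, the dependence on $t$ cannot be lowered to $t^{o(t)}$, even for constant $\Delta$. With a second reduction they showed that the dependence on $\Delta$ and on the product $\Delta t$ is also optimal. The purpose of this paper is to simplify the proofs of these lower bounds.

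\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Excluded running time & Restriction & In \cite{HL} & Here\\
\hline
$p^{o(p)}N^{O(1)}$ (G) & $\Delta\le4$, $W\le2$ & Theorem 7 & Theorem \ref{thm:main}\\
$p^{o(p)}N^{O(1)}$ (C) & $\Delta\le4$, $W\le2$ & Corollary 8 & Corollary \ref{cor:conn}\\
$(p\Delta)^{o(p\Delta)}(NW)^{O(1)}$ (G) & & Theorem 5 & Theorem \ref{thm:joint}\\
$\Delta^{o(\Delta)}(NW)^{O(1)}$ (G) & $p\le5$ & Corollary 6 & Corollary \ref{cor:deg}\\
\hline
\end{tabular}
\caption{The lower bounds, for the general (G) and the connected (C) problem. Here $N$ is the number of vertices, $p\ge t$ the pathwidth, and $W$ the largest absolute weight. In \cite{HL} the restrictions are stated with unspecified constants.}
\label{tbl}
\end{table}

\paragraph{Summary of Results.}
We derive all the bounds of Table \ref{tbl} from one construction. The central one is Theorem \ref{thm:main}. Its proof in \cite{HL} encodes a clause by three layers: indegree reduction paths, checker vertices, and an Or gadget. The Or gadget has three more vertices per checker and is analyzed by propagating forced moves along it. Our observation is that the checkers can compute the disjunction themselves. We make each checker follow the next, and close the chain with one vertex that avoids the first. The resulting cycle must break somewhere, and it can break only at a checker that sees a true literal. The other two layers disappear.

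Verification is also shorter. In the partition that we build from a satisfying assignment, every agent receives at least half of her total positive weight. This one inequality proves stability, so no deviations have to be examined. It survives when coalitions are split into components, which gives the connected case without passing to the square of the graph. Finally, replacing the arcs of our paths by consistency vertices gives the bounds for large degree.

In October 2026 two preprints announced subexponential algorithms for 3-SAT \cite{Claude,OpenAI}; see \cite{MIT} for a discussion. These would make every statement conditional on the ETH vacuously true. We make no use of them. We instead assume only the SAT-ETH, the analogue of the ETH for clauses of unbounded length. It follows from the ETH, so our statements imply those of \cite{HL}, and it is not known to be false \cite{LV}. Corollary \ref{cor:pw} shows that the still weaker pw-ETH of Lampis and Vasilakis \cite{LV} suffices for the main bound.

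\paragraph{Related work.}
The closest work is \cite{HL}, which contains the only earlier proofs of these bounds that we know. We use none of its results, but we keep several of its ideas: encoding blocks of variables by paths that join one of $\sqrt n$ palette paths, separating the palette by two-vertex gadgets, checkers with weights $2,1,1$, and consistency vertices with exponential weights. What is new is the clause cycle, the uniform stability argument, and the use of one construction for all degrees.

Choosing one value per block so as to hit every clause is a version of the $k\times k$ \textsc{Hitting Set} problem, which Lokshtanov, Marx, and Saurabh \cite{LMS} used for slightly super-exponential lower bounds. The instability of two agents, one chasing and one fleeing, is folklore; see for instance the stalker agents of \cite{PE}. Other work on ASHGs of small width concerns core stability \cite{HKL} and \textsc{Connected Nash Stability} without a degree bound \cite{BHO}.

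\section{Preliminaries}

An ASHG is a loopless digraph $G=(V,E)$ with integer arc weights $w$. Degree, pathwidth, and connectivity refer to the underlying undirected graph. For $v\in V$ and $S\subseteq V$, let $w(v,S)$ be the total weight of the arcs from $v$ to $S$. If $\pi$ is a partition of $V$ into coalitions and $\pi(v)$ is the coalition of $v$, then the \emph{utility} of $v$ is $w(v,\pi(v))$. The partition is \emph{Nash stable} if, for every $v$, this utility is non-negative and is at least $w(v,S)$ for every $S\in\pi$. We write $[k]=\{1,\dots,k\}$, and logarithms are binary.

The \emph{SAT-ETH} states that the satisfiability of a CNF formula $\phi$ on $n$ variables cannot be decided in time $2^{o(n)}|\phi|^{O(1)}$. The ETH \cite{IPZ} excludes such an algorithm already for 3-SAT, and so implies the SAT-ETH.

Call a vertex \emph{content} in a partition if its utility is at least half of the total weight of its positive out-going arcs.

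\begin{lemma}\label{lem:half}
A content vertex cannot gain by moving.
\end{lemma}

\begin{proof}
Its utility is non-negative. At least half of its positive weight goes into its own coalition, so any other coalition offers it at most half.
\end{proof}

\section{Parameterization by Treewidth and Degree}

Section \ref{sec:main} contains the reduction and the whole proof of the main theorem. The two subsections after it modify the paths of the construction and leave its cycles unchanged.

\subsection{Lower Bound for Bounded Degree}\label{sec:main}

\begin{theorem}\label{thm:main}
Under the SAT-ETH, and hence under the ETH, \textsc{Nash Stability} cannot be decided in time $p^{o(p)}N^{O(1)}$, even on graphs of maximum degree $4$ with weights in $\{-1,1,2\}$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,inner sep=1pt,minimum size=7mm}]
\foreach \j in {1,2,3,4} {\node[v] (z\j) at (3*\j,0) {$z_{\j}$};}
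\foreach \j/\h in {1/2,2/3,3/4} {
  \draw[->] (z\j) -- node[above]{$2$} (z\h);
  \node (x\j) at (3*\j-0.7,-1.4) {$P_{i_{\j}}$};
  \node (a\j) at (3*\j+0.7,-1.4) {$P_{a_{\j}}$};
  \draw[->] (z\j) -- node[left]{$1$} (x\j);
  \draw[->] (z\j) -- node[right]{$1$} (a\j);
}
\draw[->,dashed] (z4) to[bend right=22] node[above]{$-1$} (z1);
\end{tikzpicture}
\caption{A clause cycle with $s=3$. The guard $z_4$ avoids $z_1$, so some $z_j$ is separated from $z_{j+1}$. This is stable only if $z_j$ is together with both of its paths.}
\label{fig}
\end{figure}

\begin{proof}
Let $\phi$ be a CNF formula with $n\ge4$ variables and $m$ non-empty clauses. We build in polynomial time a game of pathwidth $p=O(n/\log n)$ that has a Nash stable partition if and only if $\phi$ is satisfiable. This suffices, because then $p^{o(p)}=2^{o(n)}$.

Let $b=\lfloor\frac12\log n\rfloor$ and $A=\{0,1\}^b$, so that $|A|\le\sqrt n$. Split the variables into $g=\lceil n/b\rceil$ blocks of size $b$, padding the last block with dummy variables. An assignment is then a function $f:[g]\to A$. Say that a pair $(i,a)\in[g]\times A$ \emph{satisfies} a clause if giving the values $a$ to block $i$ makes one of its literals true. Thus $f$ satisfies a clause exactly when some pair $(i,f(i))$ does. The game has three parts.

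\begin{enumerate}
\item \textbf{Paths.} For each $r\in[g]\cup A$, take a directed path $P_r$ whose arcs have weight $1$. There are $k=g+|A|=O(n/\log n)$ paths.

\item \textbf{Palette cycles.} For each ordered pair of distinct $a,a'\in A$, take vertices $y,y'$ with $w(y,y')=1$ and $w(y',y)=-1$. Give $y$ an arc of weight $1$ to $P_a$ and an arc of weight $-1$ to $P_{a'}$.

\item \textbf{Clause cycles.} For each clause, let $(i_1,a_1),\dots,(i_s,a_s)$ be the pairs that satisfy it. Take vertices $z_1,\dots,z_{s+1}$ with $w(z_{s+1},z_1)=-1$. For $j\in[s]$, set $w(z_j,z_{j+1})=2$ and give $z_j$ one arc of weight $1$ to each of $P_{i_j}$ and $P_{a_j}$ (Figure \ref{fig}).
\end{enumerate}

Call the vertices $y'$ and $z_{s+1}$ \emph{guards}, and the other cycle vertices \emph{checkers}. Number the checkers $1,\dots,T$, cycle by cycle and in the order above, so $T\le n+mg\sqrt n$. The path $P_r$ has vertices $(r,1),\dots,(r,T)$, and an arc from checker $\ell$ to $P_r$ ends at $(r,\ell)$. The vertices $(r,\ell)$ with a fixed $\ell$ form \emph{column} $\ell$. The intended meaning is that $P_i$ shares a coalition with $P_a$ when $f(i)=a$.

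A path vertex is adjacent to at most one checker, so all degrees are at most $4$. For $\ell\in[T-1]$, form a bag from columns $\ell$ and $\ell+1$, checkers $\ell$ and $\ell+1$, and the guards of their cycles. Every arc lies in a bag, and every vertex lies in consecutive bags. Hence $p\le2k+3$.

\medskip
Suppose that $f$ satisfies $\phi$. For each $a\in A$, form a coalition $K_a$ from $P_a$ and all paths $P_i$ with $f(i)=a$. In the palette cycle of $(a,a')$, put $y$ in $K_a$ and leave $y'$ alone. In each clause cycle, choose $j$ with $f(i_j)=a_j$, put $z_1,\dots,z_j$ in $K_{a_j}$, and make $\{z_{j+1},\dots,z_{s+1}\}$ a new coalition.

Path vertices and guards now receive all of their positive weight, if they have any, and no negative weight. Each $y$ receives $1$ out of $2$. Each clause checker is with its successor or with both of its paths, so it receives at least $2$ out of $4$. Every vertex is therefore content, and the partition is Nash stable by Lemma \ref{lem:half}.

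\medskip
Conversely, take a Nash stable partition. A vertex with a single out-going arc is with its out-neighbor if the arc is positive, and apart from it if the arc is negative. So each path lies within one coalition, and each guard is apart from its out-neighbor.

For distinct $a,a'\in A$, the paths $P_a$ and $P_{a'}$ lie in different coalitions. Otherwise, in their palette cycle, the arcs from $y$ to the two paths would cancel in every coalition. Then $y$ would have utility $0$ and could obtain $1$ by joining $y'$. We can therefore set $f(i)=a$ whenever $P_i$ shares a coalition with $P_a$, and choose $f(i)$ arbitrarily if there is no such $a$.

Now consider a clause cycle. As $z_1$ and $z_{s+1}$ are apart, some $z_j$ with $j\in[s]$ is apart from $z_{j+1}$. This $z_j$ has no negative out-going arc, so it would obtain at least $2$ by joining $z_{j+1}$. Its utility is thus at least $2$, which means that it is with both $P_{i_j}$ and $P_{a_j}$. Hence $f(i_j)=a_j$, and $f$ satisfies the clause.
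\end{proof}

\begin{corollary}\label{cor:conn}
The bound of Theorem \ref{thm:main} holds for \textsc{Connected Nash Stability} as well, with the same degree and weights.
\end{corollary}

\begin{proof}
Use the same game. If $\phi$ is satisfiable, split each coalition of the partition above into its connected components. No utility changes, so every vertex remains content. If $\phi$ is unsatisfiable, there is no Nash stable partition at all.
\end{proof}

\subsection{Lower Bounds for Large Degree}

Formally, the next statement follows from Theorem \ref{thm:main} by taking $\Delta$ constant. Its proof gives more, namely hard instances over the whole range from constant degree to constant pathwidth.

\begin{theorem}\label{thm:joint}
Under the SAT-ETH, and hence under the ETH, \textsc{Nash Stability} cannot be decided in time $(p\Delta)^{o(p\Delta)}(NW)^{O(1)}$.
\end{theorem}

\begin{proof}
Keep the notation of Theorem \ref{thm:main}. For any $d\in[k]$ we turn the game, in polynomial time, into an equivalent one with
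\begin{equation}\label{eq}
\Delta\le\max\{4,2d\},\qquad p\le2\lceil k/d\rceil+3,\qquad W\le2^d.
\end{equation}
Whatever $d$ is, we have $p\Delta=O(k)=O(n/\log n)$ and $W=2^{o(n)}$. The stated running time is then $2^{o(n)}|\phi|^{O(1)}$.

Delete the arcs of the paths, keeping their vertex sets $P_r$. Split $[g]\cup A$ into $\lceil k/d\rceil$ bundles of size at most $d$. For each bundle $\{r_0,r_1,\dots\}$ and each $\ell\in[T-1]$, add a \emph{consistency vertex} $c$ with
\[
w(c,(r_h,\ell))=2^h,\qquad w(c,(r_h,\ell+1))=-2^h\qquad\text{for all }h.
\]
Give each of these neighbors an arc of weight $-1$ back to $c$.

The bounds on $\Delta$ and $W$ are immediate. Let $Q_\ell$ consist of the consistency vertices adjacent to column $\ell$, checker $\ell$, its guard, and checker $\ell+1$ if it exists. The bags $Q_\ell\cup\{(r,\ell)\}$, for all $r$ and $\ell$ and listed by increasing $\ell$, form a path decomposition of the width claimed in \eqref{eq}.

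If $\phi$ is satisfiable, use the earlier partition and leave each consistency vertex $c$ alone. All old vertices are content. Each $P_r$ lies within one coalition, so $w(c,S)=0$ for every coalition $S$, and $c$ cannot gain either.

Conversely, take a Nash stable partition. The neighbors of a consistency vertex $c$ have only negative out-going arcs, so none of them is with $c$. Thus $c$ has utility $0$, and $w(c,S)\le0$ for every coalition $S$. These numbers add up to the total out-going weight of $c$, which is $0$, so they all vanish. In other words, for every coalition $S$,
\[
\sum_{h:\,(r_h,\ell)\in S}2^h=\sum_{h:\,(r_h,\ell+1)\in S}2^h .
\]
By uniqueness of binary expansions, $(r_h,\ell)$ and $(r_h,\ell+1)$ are together for every $h$. So each $P_r$ again lies within one coalition. The rest of the proof of Theorem \ref{thm:main} uses only this fact and the out-going arcs of the cycle vertices, and it yields a satisfying assignment.
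\end{proof}

\begin{corollary}\label{cor:deg}
Under the same assumption, \textsc{Nash Stability} cannot be decided in time $\Delta^{o(\Delta)}(NW)^{O(1)}$, even on graphs of pathwidth at most $5$.
\end{corollary}

\begin{proof}
Take $d=k$ in \eqref{eq}. Then $p\le5$, $\Delta=O(n/\log n)$, and $W=2^{o(n)}$.
\end{proof}

\subsection{A Weaker Hypothesis}

The \emph{pw-ETH} \cite{LV} states that 3-SAT cannot be decided in time $2^{o(q)}|\phi|^{O(1)}$ when a path decomposition of width $q$ of the primal graph is given. This subsection is not needed for the results of Table \ref{tbl}.

\begin{corollary}\label{cor:pw}
The bounds of Theorem \ref{thm:main} and Corollary \ref{cor:conn} also hold under the pw-ETH.
\end{corollary}

\begin{proof}
We may assume that $q\ge4$. Give each variable one copy for every bag that contains it. Rewrite each clause in the copies of a bag that contains all of its variables, and add clauses equating the copies of a variable in consecutive bags. This preserves satisfiability. The variables now form layers $L_1,L_2,\dots$ of size at most $q+1$, and each clause can be given a \emph{level} $h$ such that its variables lie in $L_h\cup L_{h+1}$.

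Apply the construction of Theorem \ref{thm:main} with $b=\lfloor\frac12\log q\rfloor$, forming blocks within each layer and discarding those that meet no clause. List the palette cycles first and then the clause cycles by increasing level. For each block $i$, keep only the part of $P_i$ between the first and the last vertex adjacent to a checker. The proofs of correctness do not depend on the lengths of the paths, so they still apply.

A column that belongs to a clause of level $h$ now meets only the paths of blocks in $L_h\cup L_{h+1}$ and the at most $\sqrt q$ paths $P_a$ with $a\in A$. The other columns meet only the latter. The same bags as before give $p=O(q/\log q)$, and so $p^{o(p)}=2^{o(q)}$.
\end{proof}

\section{Conclusions and Open Problems}

Paths that carry coalitions and cycles that must break are enough to prove all the lower bounds of \cite{HL} for the parameters treewidth and degree. Graphs of maximum degree $2$ have pathwidth at most $2$, so degree $3$ is the one case that Theorem \ref{thm:main} leaves open. It would also be interesting to prove Corollary \ref{cor:deg} with polynomially bounded weights. Finally, our large-degree construction relies on disconnected coalitions, so it does not answer the question of \cite{HL} on the optimal joint dependence for \textsc{Connected Nash Stability}.

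\end{document}
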